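\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{ques}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}
\title{Higher syzygies of ample line bundles on toric varieties arising from root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

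\begin{abstract}
We prove that every ample line bundle on the toric variety of Weyl chambers of a root system satisfies property $N_3$, and that it satisfies $N_{2\ell+1}$ if its degree on each invariant curve is at least $\ell$. This is sharp for $\ell=1,2$. We also show that the $q$-th row of the Betti table vanishes up to a position of order $\ell^{q-1}$, with an explicit bound that does not depend on the rank. In particular, the $p$-th syzygies of any ample line bundle have degree at most $p+1+\log_2p$. The results extend to Cayley sums and, with $\ell$ shifted by one, to the toric varieties of all rational hyperplane arrangements, hence to dilates of all lattice zonotopes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of main results}

\subsection{Notation}
Let $\Phi$ be a reduced root system of rank $n$, not necessarily irreducible, with root lattice $Y$ and set of positive roots $\Pi$. Put $Y_\R=Y\otimes\R$. Let $V$ be the smooth complex projective toric variety with character lattice $Y$ whose maximal cones are the Weyl chambers.

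A polytope $Q\subset Y_\R$ with vertices in $Y$ is \emph{nef} if the fan of $V$ refines its normal fan, and \emph{ample} if the two fans agree. It defines a line bundle $\cO(Q)$, whose sections have as a basis the characters $\chi^x$ with $x\in\Lambda(Q):=Q\cap Y$. Every nef line bundle on $V$ is of this form. Lengths of segments are always lattice lengths. The edge lengths of an ample polytope $P$ are the degrees of $\cO(P)$ on the invariant curves.

For a lattice polytope $P$, let $R=\bigoplus_{d\ge0}R_d$ be the semigroup ring of the cone over $P$, so that $R_d=H^0(V,\cO(dP))$ when $P$ is ample. Set
\[
K_{p,q}(P):=\Tor_p^{\Sym R_1}(R,\C)_{p+q}.
\]
These spaces are the entries of the Betti table of $R$, and $q$ is the row. We say that $P$, or its line bundle, satisfies \emph{property $N_r$} if $K_{p,q}(P)=0$ for all $p\le r$ and $q\ge2$. Thus $N_0$ is projective normality, $N_1$ says in addition that the ideal is generated by quadrics, and $N_r$ says that the minimal resolution of the ideal is linear for its first $r$ terms.

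\subsection{Statement of main results}
Gashi and Schedler \cite{GS} proved $N_0$ and $N_1$ for the \emph{special} ample polytopes, those in which each vertex is dominant for its own chamber. These are cases of conjectures of Oda and Sturmfels. We treat the rest of the resolution, and we do not need speciality. For $\ell\ge1$ and $q\ge2$, put
\[
\nu_q(\ell):=(\ell+1)+(\ell+1)^2+\cdots+(\ell+1)^{q-1}.
\]
Our first main result concerns all rows at once.

\begin{thm}\label{main}
Let $P$ be an ample polytope whose edges have length at least $\ell\ge1$, and let $q\ge2$. Then $K_{p,q}(P)=0$ whenever $p+q\le\nu_q(\ell)$.
\end{thm}

The second doubles this range in the row $q=2$.

\begin{thm}\label{main2}
An ample polytope whose edges have length at least $\ell\ge1$ satisfies $N_{2\ell+1}$.
\end{thm}

In terms of line bundles, the theorems give the following.

\begin{cor}\label{toricmain}
Let $\cL$ be any ample line bundle on $V$.
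\begin{enumerate}
\item[(i)] $\cL$ satisfies $N_3$, and $\cL^{\ell}$ satisfies $N_{2\ell+1}$ for all $\ell\ge1$.
\item[(ii)] For $p\ge1$, the $p$-th module in the minimal free resolution of $\bigoplus_dH^0(V,\cL^d)$ is generated in degrees at most $p+1+\log_2p$.
\end{enumerate}
\end{cor}

For (ii), suppose that $K_{p,q}\ne0$. If $q=2$, then $p\ge4$. If $q\ge3$, then $p\ge2^q-1-q\ge2^{q-1}$.

\begin{rem}
For an arbitrary projective toric variety of dimension $n$, Hering, Schenck and Smith \cite{HSS} proved that $\cL^{\ell}$ satisfies $N_{\ell-n+1}$. This says nothing unless $\ell\ge n-1$, whereas our bounds do not involve $n$. For $\Phi=A_1^n$ we have $V=(\PP^1)^n$. There, the case $\ell=1$ of Theorem \ref{main2} contains a theorem of Rubei \cite{Ru}, and Bruns, Conca and R\"omer \cite{BCR} obtained $N_{\ell+1}$.
\end{rem}

\begin{rem}
Ein and Lazarsfeld \cite{EL} conjectured that, on a fixed variety, $K_{p,q}(\cL^\ell)=0$ for $p\le c\,\ell^{q-1}$ and $\ell\gg0$, with some $c>0$. This was proved by Raicu \cite{Ra} for products of projective spaces and by Park \cite{Pa} in general. Theorem \ref{main} is an explicit form of this statement for $V$, valid from $\ell=1$ on and uniform in $\Phi$. For Segre embeddings, bounds on all rows are due to Oeding, Raicu and Sam \cite{ORS}.
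\end{rem}

In \S\ref{s:sharp} we show that Theorem \ref{main2} is sharp for $\ell=1$ and $\ell=2$, for every irreducible $\Phi$ of rank at least three, and that the order of growth in Theorem \ref{main} is correct. We do not determine the best bound for larger $\ell$.

\begin{ques}
For $\ell\ge3$, can $2\ell+1$ be replaced by $4\ell-3$ in Theorem \ref{main2}?
\end{ques}

\subsection{Strengthening Theorems \ref{main} and \ref{main2}}\label{ss:strong}
The proofs apply to other arrangements. Let $Y$ be any lattice and let $\Pi\subset Y$ be a finite set of pairwise nonproportional primitive vectors spanning $Y_\R$. The hyperplanes $\beta^\perp$, $\beta\in\Pi$, define a fan. We again write $V$ for its toric variety, which may now be singular. Its ample polytopes are known as \emph{belt polytopes}; every full-dimensional lattice zonotope is one, for a suitable $\Pi$. From now on we are in one of two situations, distinguished by an integer $e$:
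\begin{itemize}
\item[$(e=0)$] $Y$ is a root lattice and $\Pi$ is the set of positive roots;
\item[$(e=1)$] $Y$ and $\Pi$ are arbitrary.
\end{itemize}
Fix $\ell\ge1$. Call a polytope \emph{admissible} if it is ample and its edges have length at least $\ell+e$.

The Cayley sum $P_1*\cdots*P_k$ is the convex hull of the polytopes $P_i$ placed over the $k$ vertices of a unimodular simplex. Its ring is $\bigoplus_dH^0\bigl(V,\Sym^d(\cO(P_1)\oplus\cdots\oplus\cO(P_k))\bigr)$.

\begin{thm}\label{mains}
Let $P_1,\ldots,P_k$ be admissible polytopes and let $P=P_1*\cdots*P_k$. Then
\begin{enumerate}
\item[(i)] $K_{p,q}(P)=0$ whenever $q\ge2$ and $p+q\le\nu_q(\ell)$;
\item[(ii)] $P$ satisfies $N_{2\ell+1}$.
\end{enumerate}
\end{thm}

Theorems \ref{main} and \ref{main2} are the case $k=1$, $e=0$. The case $k=1$, $e=1$ gives

\begin{cor}
Let $P$ be a lattice zonotope, or any lattice belt polytope, of any dimension, and let $d\ge2$. Then $dP$ satisfies $N_{2d-1}$, and $K_{p,q}(dP)=0$ whenever $q\ge2$ and $p+q\le d+d^2+\cdots+d^{q-1}$.
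\end{cor}

Our method needs the fan to come from an arrangement. It does not settle the conjectures of Oda and Sturmfels for general smooth toric varieties.

\subsection{Organization of the paper}
The problem is to prove vanishing for tensor products of the kernel bundles
\[
M_Q:=\ker\bigl(H^0(\cO(Q))\otimes\cO\to\cO(Q)\bigr).
\]
On a product of projective spaces one can filter these bundles one factor at a time and use the K\"unneth formula; compare \cite{ORS}. The variety $V$ has a map to $\PP^1$ for each $\beta\in\Pi$, but it is usually not a product. In \S\ref{s:covering} we introduce a class of vector bundles without higher cohomology which is closed under tensor products, and which takes the place of the K\"unneth formula. Part (i) of Theorem \ref{mains} is proved in \S\ref{s:rows}, and part (ii) in \S\ref{s:linear}. Three lemmas about polytopes are postponed to \S\ref{s:lemmas}. In \S\ref{s:sharp} we discuss sharpness.

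\section{Covering bundles}\label{s:covering}

\subsection{Conventions}
All cohomology is taken on $V$. A sheaf is \emph{acyclic} if its higher cohomology vanishes. We use the following facts about complete toric varieties \cite[Theorems 6.3.12, 9.2.3 and 9.3.5]{CLS}. A line bundle is nef, and globally generated, if and only if it has nonnegative degree on the curve of every wall. Nef line bundles are acyclic. More generally, $\cO(\lfloor D\rfloor)$ is acyclic for every nef invariant $\mathbb{Q}$-Cartier divisor $D$.

For $\beta\in\Pi$, put
\[
I_\beta:=[0,\beta],\qquad Z:=\sum_{\gamma\in\Pi}I_\gamma,\qquad Z_\beta:=\sum_{\gamma\ne\beta}I_\gamma .
\]
We extend the notation $\cO(Q)$ multiplicatively to integer combinations of nef polytopes. The bundle $\cO(I_\beta)$ has degree one on the walls in $\beta^\perp$ and degree zero on the others. Hence $\cO(Z)$ has degree one on every wall, and an admissible polytope can be written as
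\begin{equation}\label{e:split}
P=P'+\ell Z,\qquad P'=P''+eZ,\qquad P''\text{ nef}.
\end{equation}
Moreover, $\cO(I_\beta)$ is the pullback of $\cO(1)$ under the morphism $(1:\chi^\beta):V\to\PP^1$. Thus, for $c\ge0$, we have $M_{cI_\beta}\cong\cO(-I_\beta)^{\oplus c}$, and there is an exact sequence
\begin{equation}\label{e:line}
0\to\cO(-cI_\beta)\to\cO^{\oplus(c+1)}\to\cO(I_\beta)^{\oplus c}\to0.
\end{equation}

\subsection{Tensor products}
An inclusion $Q\subseteq Q'$ of nef polytopes gives a map $\cO(Q)\to\cO(Q')$ which is the identity on characters. A \emph{polytopal complex} is a bounded cochain complex $C$ whose terms are finite direct sums of bundles $\cO(Q)$, with $Q$ nef, and whose differentials are matrices of scalar multiples of these maps.

For a \emph{real} point $x\in Y_\R$, let $C_x$ be the complex of vector spaces with one basis vector for each summand $\cO(Q)$ such that $x\in Q$, and with differentials given by the same scalars. For $x\in Y$, this is the weight $x$ part of the complex of global sections of $C$.

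\begin{defn}
A polytopal complex $C$ is \emph{covering} if $H^j(C_x)=0$ for all $j>0$ and all $x\in Y_\R$. A vector bundle is \emph{covering} if it is quasi-isomorphic to a covering complex.
\end{defn}

Nef line bundles are covering. Covering bundles are acyclic, because the terms of a polytopal complex are acyclic, so that its global sections compute its hypercohomology. The reason for testing all real points is the next proposition. Its proof is a cellular form of the correspondence between tensor product and convolution in \cite{FLTZ}.

\begin{prop}\label{p:tensor}
A tensor product of covering bundles is covering.
\end{prop}

\begin{proof}
Let $C$ and $C'$ be covering complexes. Then $C\otimes C'$ is polytopal, with a summand $\cO(Q+Q')$ for each pair of summands $\cO(Q)$ of $C$ and $\cO(Q')$ of $C'$. Fix $x\in Y_\R$. Choose a finite simplicial complex in $Y_\R$ which contains all the polytopes $Q$ and $x-Q'$ as subcomplexes. For each simplex $\tau$, choose $y$ in its relative interior and set
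\[
D_\tau:=C_y\otimes C'_{x-y}.
\]
This complex has a basis indexed by the pairs of summands with $\tau\subseteq Q\cap(x-Q')$. If $\tau'$ is a face of $\tau$, then $D_\tau$ is a subcomplex of $D_{\tau'}$. The simplicial boundary therefore makes $\bigoplus_\tau D_\tau$ a double complex, in which $\tau$ has cohomological degree $-\dim\tau$.

For a fixed pair of summands, the simplicial direction is the chain complex of the convex set $Q\cap(x-Q')$. Its homology is $\C$ in degree zero if $x\in Q+Q'$, and is zero otherwise. So the total complex is quasi-isomorphic to $(C\otimes C')_x$. On the other hand, each $D_\tau$ has cohomology only in degrees $\le0$, and $-\dim\tau\le0$. So the total complex has no cohomology in positive degrees.
\end{proof}

\subsection{Kernel bundles}
A \emph{$\beta$-string} of a lattice polytope $Q$ is the convex hull of a nonempty intersection of $\Lambda(Q)$ with a line parallel to $\beta$. It may be a point.

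\begin{lemma}\label{l:round}
Let $Q$ be a nef polytope and let $\beta\in\Pi$. Then
\begin{enumerate}
\item[(i)] $Q+Z$ is the union of the translates $v+Z$, $v\in\Lambda(Q)$;
\item[(ii)] $Q+Z_\beta$ is the union of the sets $\lambda+Z_\beta$, where $\lambda$ runs over the $\beta$-strings of $Q$.
\end{enumerate}
\end{lemma}

The lemma is proved in \S\ref{ss:round}. Part (i) is a convex-normality property of the kind studied by Gubeladze \cite{Gu}. The bundle $M_Q(Z)$ is quasi-isomorphic to the complex
\[
\bigoplus_{v\in\Lambda(Q)}\cO(v+Z)\longrightarrow\cO(Q+Z)
\]
in degrees $0$ and $1$. Thus part (i) says exactly that this complex is covering.

\begin{cor}\label{c:kernel}
For every nef polytope $Q$, the bundle $M_Q(Z)$ is covering.
\end{cor}

\subsection{Negative twists}
For root systems, one segment may be subtracted at no cost. This follows from the next lemma, proved in \S\ref{ss:half}.

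\begin{lemma}\label{l:half}
Suppose that $e=0$, and let $\beta\in\Pi$. There is a nef polytope $Z'_\beta$ such that, for every nef polytope $Q$, the bundle $\cO(Q+Z_\beta-I_\beta)$ is acyclic and, for $x\in Y$,
\begin{equation}\label{e:half}
x+I_\beta\subseteq Q+Z_\beta\quad\Longleftrightarrow\quad x+\beta/2\in Q+Z'_\beta .
\end{equation}
\end{lemma}

\begin{defn}
An integer combination $D=\sum_{\gamma\in\Pi}c_\gamma I_\gamma$ has \emph{defect at most $r$} if, after discarding at most $r$ of the coefficients, either the remaining ones are all nonnegative, or one of them equals $-1$ and the others are positive.
\end{defn}

\begin{prop}\label{p:defect}
If $G$ is a covering bundle and $D$ has defect at most $r$, then $H^j(G(eZ+D))=0$ for $j>r$.
\end{prop}

\begin{proof}
Suppose first that no coefficient is discarded. If $eZ+D$ has nonnegative coefficients, then $G(eZ+D)$ is covering. Otherwise $e=0$, and $D$ is the sum of $Z_\beta-I_\beta$ and a nef polytope, for some $\beta$. Absorbing that polytope into $G$, we may assume that $D=Z_\beta-I_\beta$. Let $C$ be a covering complex for $G$. By Lemma \ref{l:half}, the terms of $C(D)$ are acyclic. The left side of \eqref{e:half} says that $\chi^x$ is a section of $\cO(Q+D)$. So the weight $x$ part of the sections of $C(D)$ is the complex $C(Z'_\beta)_{x+\beta/2}$. By Proposition \ref{p:tensor}, it has no cohomology in positive degrees.

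In general, use induction on the number of discarded coefficients. A positive coefficient need not be discarded. If a discarded coefficient $c_\gamma$ is at most zero, then a twist of \eqref{e:line} writes $\cO(c_\gamma I_\gamma)$ as the kernel of a surjection from copies of $\cO(I_\gamma)$ to copies of $\cO(2I_\gamma)$. The long exact sequence gives the result.
\end{proof}

\section{Proof of Theorem \ref{mains}.(i)}\label{s:rows}

\subsection{Reduction to tensor products}
Let $\cE=\bigoplus_i\cO(P_i)$ and $\cM=\bigoplus_iM_{P_i}$, so that $R_1=H^0(\cE)$. The exact sequence
\[
0\to\textstyle\bigwedge^t\cM\to\bigwedge^tR_1\otimes\cO\to\bigwedge^{t-1}R_1\otimes\cE\to\cdots\to\Sym^t\cE\to0
\]
is a resolution of $\bigwedge^t\cM$ by acyclic bundles. Its sections form the degree $t$ part of the Koszul complex of $R$. This gives the standard formula \cite[Theorem 5.1.2]{We}
\[
K_{p,q}(P)\cong H^q\bigl(\textstyle\bigwedge^{p+q}\cM\bigr).
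\]
Since we work over $\C$, the bundle $\bigwedge^t\cM$ is a direct summand of $\cM^{\otimes t}$. It is therefore enough to prove the following, where the $P_i$ need not be distinct.

\begin{thm}\label{t:vanish}
Let $P_1,\ldots,P_t$ be admissible polytopes and let $q\ge2$. Then $H^q(M_{P_1}\otimes\cdots\otimes M_{P_t})=0$ if either
\begin{enumerate}
\item[(i)] $t\le\nu_q(\ell)$, or
\item[(ii)] $q=2$ and $t\le2\ell+3$.
\end{enumerate}
\end{thm}

Indeed, (i) gives Theorem \ref{mains}.(i). For Theorem \ref{mains}.(ii), the row $q=2$ is covered by (ii). The rows $q\ge3$ are covered by (i), since $\nu_q(\ell)\ge(\ell+1)(\ell+2)+q-3\ge2\ell+1+q$.

\subsection{A filtration}\label{ss:filt}
Let $P$ be admissible, write it as in \eqref{e:split}, and put
\[
U_P:=H^0(\cO(P'))\otimes\bigotimes_{\beta\in\Pi}H^0(\cO(\ell I_\beta)).
\]
We claim that the multiplication map
\begin{equation}\label{e:onto}
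U_P\to H^0(\cO(P))\quad\text{is surjective}.
\end{equation}
If $e=1$, then $P'$ has every $I_\beta$ as a summand. The claim follows because $H^0(\cO(Q+I_\beta))\otimes H^0(\cO(I_\beta))\to H^0(\cO(Q+2I_\beta))$ is surjective for nef $Q$, by \eqref{e:line}. If $e=0$, then Lemma \ref{l:round}.(i) writes each point of $\Lambda(P)$ as a point of $\Lambda(P')$ plus $\ell$ points of $\Lambda(Z)$. Each point of $\Lambda(Z)$ is a sum of distinct positive roots. To see this, let $\rho$ be half the sum of the positive roots. The irreducible representation of highest weight $\rho$ has character $\chi^{-\rho}\prod_{\beta\in\Pi}(1+\chi^\beta)$, and its weights are all the points of $\rho+Y$ in their convex hull $Z-\rho$.

Let $\tM_P$ be the kernel of $U_P\otimes\cO\to\cO(P)$. By \eqref{e:onto}, it is the direct sum of $M_P$ and a trivial bundle. So we may prove Theorem \ref{t:vanish} with $\tM_{P_i}$ in place of $M_{P_i}$.

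Choose any ordering $\beta_1,\ldots,\beta_N$ of $\Pi$, and put $T_i=\ell(I_{\beta_1}+\cdots+I_{\beta_{i-1}})$. Evaluate the factors of $U_P$ one at a time, in this order, leaving $H^0(\cO(P'))$ for last. The kernels of the successive composites form a filtration $0=F_0\subset F_1\subset\cdots\subset F_{N+1}=\tM_P$. Its graded pieces are
\[
\gr_i\cong\text{a sum of copies of }\cO(T_i-I_{\beta_i})\quad(i\le N),\qquad \gr_{N+1}\cong M_{P'}(\ell Z).
\]

Now let $P_1,\ldots,P_{s+1}$ be admissible, and set
\begin{equation}\label{e:E}
E:=\tM_{P_1}\otimes\cdots\otimes\tM_{P_s},\qquad\cL:=\cO(P_{s+1}).
\end{equation}
A \emph{type} is a function $\tau:\{1,\ldots,s\}\to\{1,\ldots,N+1\}$. Let $F_\tau\subseteq E$ be the tensor product of the bundles $F_{\tau(k)}\subseteq\tM_{P_k}$, and let $\gr_\tau$ be the tensor product of the corresponding graded pieces. The sums $\sum_{|\tau|\le d}F_\tau$, where $|\tau|=\sum_k\tau(k)$, filter $E$ with quotients $\bigoplus_{|\tau|=d}\gr_\tau$.

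Put $a_i=\#\tau^{-1}(i)$ for $i\le N$, and $m=\#\tau^{-1}(N+1)$. By Corollary \ref{c:kernel} and Proposition \ref{p:tensor}, there is a covering bundle $G$ such that
\begin{equation}\label{e:coeff}
\gr_\tau\otimes\cL\cong G\Bigl(eZ+\sum_ic_iI_{\beta_i}\Bigr),\qquad c_i=\ell-a_i+\ell\sum_{i<j\le N}a_j+(\ell-1)m.
\end{equation}

\subsection{Proof of Theorem \ref{t:vanish}.(i)}
We use induction on $t=s+1$; the case $t=0$ is clear. There is an exact sequence
\begin{equation}\label{e:les}
H^{q-1}(E)\otimes U_{P_{s+1}}\to H^{q-1}(E\otimes\cL)\to H^q(E\otimes\tM_{P_{s+1}})\to H^q(E)\otimes U_{P_{s+1}},
\end{equation}
and its last term vanishes by induction. We show that $H^{q-1}(E\otimes\cL)=0$.

Fix a type, and let $i_1>i_2>\cdots$ be the indices with $c_i<0$. Put $S_r=a_{i_1}+\cdots+a_{i_r}$. By \eqref{e:coeff}, we have $a_{i_{r+1}}\ge\ell+1+\ell S_r$, that is,
\[
S_{r+1}\ge(\ell+1)(S_r+1),\qquad S_0=0.
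\]
If there were $q-1$ such indices, then $s\ge S_{q-1}\ge\nu_q(\ell)$, contrary to $s+1\le\nu_q(\ell)$. So $\sum_ic_iI_{\beta_i}$ has defect at most $q-2$. By Proposition \ref{p:defect}, $H^{q-1}(\gr_\tau\otimes\cL)=0$ for every $\tau$, as required.\qed

\section{Proof of Theorem \ref{mains}.(ii)}\label{s:linear}

It remains to prove Theorem \ref{t:vanish}.(ii). We keep the notation \eqref{e:E}, with $s\le2\ell+2$.

\subsection{Outline of the proof}
The group $H^1(E\otimes\cL)$ no longer vanishes, even for $V=\PP^1$. We show instead that all of it comes from the maps $V\to\PP^1$.

Let $\beta\in\Pi$ and $J\subseteq\{1,\ldots,s\}$, and put
\[
B(\beta,J):=\cL(-|J|I_\beta)\otimes\bigotimes_{k\notin J}\tM_{P_k}.
\]
Any homomorphisms $\cO(-I_\beta)\to\tM_{P_k}$, for $k\in J$, induce a map $H^1(B(\beta,J))\to H^1(E\otimes\cL)$. We call the elements in the image of such a map \emph{classes of order $|J|$}.

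\begin{prop}\label{p:span}
If $s\le2\ell+2$, then $H^1(E\otimes\cL)$ is spanned by classes of order $s$.
\end{prop}

We prove this in the next three subsections, raising the order first to $\ell+2$, then to $s-1$, and finally to $s$.

\begin{proof}[Proof of Theorem \ref{t:vanish}.(ii)]
By induction and \eqref{e:les}, it suffices to show that $H^1(E)\otimes H^0(\cL)\to H^1(E\otimes\cL)$ is surjective. By Proposition \ref{p:span} and functoriality, we may replace $E$ by $\cO(-sI_\beta)$. The cokernel then embeds in $H^2(M(-sI_\beta))$, where $M=M_{P_{s+1}}$. By \eqref{e:line}, this group vanishes if $H^2(M)$ and $H^1(M(I_\beta))$ do. The first vanishes since $\cL$ and $\cO$ are acyclic. The second is the cokernel of $H^0(\cL)\otimes H^0(\cO(I_\beta))\to H^0(\cL(I_\beta))$, which embeds in $H^1(\cL(-I_\beta))$. This is zero, as $\cL(-I_\beta)$ is nef.
\end{proof}

\subsection{Classes of order at least $\ell+2$ span}
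By induction along the filtration of $E$, it is enough to lift each element of $H^1(\gr_\tau\otimes\cL)$ to an element of $H^1(F_\tau\otimes\cL)$ which maps to a sum of such classes.

Suppose that $H^1(\gr_\tau\otimes\cL)\ne0$. Then some $c_i$ in \eqref{e:coeff} is negative, so $a_i\ge\ell+1$. We claim that $a_i\ge\ell+2$. If $a_i=\ell+1$, then $c_i=-1$ and $a_j=0$ for $i<j\le N$. Thus $c_j\ge\ell$ for $j>i$. For $j<i$ we have $a_j\le\ell+1$, so $c_j\ge-1+\ell(\ell+1)\ge1$. The defect is then zero, which contradicts Proposition \ref{p:defect}.

Put $\beta=\beta_i$ and $J=\tau^{-1}(i)$. At most $\ell$ indices lie outside $J$. Consider
\[
B:=\cL(-|J|I_\beta)\otimes\bigotimes_{k\notin J}F_{\tau(k)},\qquad
\overline{B}:=\cL(-|J|I_\beta)\otimes\bigotimes_{k\notin J}\gr_{\tau(k)}.
\]
Each graded piece of $B$ has the form $G(eZ+D)$ with $G$ covering. For $j\ne i$, the coefficient of $I_{\beta_j}$ in $D$ is at least $\ell$ minus the number of factors of type $j$, and so is nonnegative. Thus each piece has vanishing $H^2$, and $H^1(B)\to H^1(\overline{B})$ is surjective.

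Next, the evaluation map
\begin{equation}\label{e:eval}
A^{\otimes|J|}\otimes\overline{B}\to\overline{B}(|J|T_i),\qquad A:=\bigotimes_{j<i}H^0(\cO(\ell I_{\beta_j})),
\end{equation}
is surjective on $H^1$. To see this, add one segment $I_\gamma$, $\gamma\ne\beta$, at a time. Each step is a map $H^0(\cO(I_\gamma))\otimes B'\to B'(I_\gamma)$ with kernel $B'(-I_\gamma)$, where $B'$ is a twist of $\overline{B}$ by a sum of segments. We need $H^2(B'(-I_\gamma))=0$. Discard the coefficient of $I_\beta$. If the coefficient of $I_\gamma$ in $B'$ is positive, then the remaining coefficients of $B'(-I_\gamma)$ are nonnegative. If it is zero, then there are exactly $\ell$ indices outside $J$, and all of them have the type corresponding to $\gamma$. In that case $I_\gamma$ has coefficient $-1$ in $B'(-I_\gamma)$, and the other remaining coefficients are at least $\ell$. In both cases the defect is at most one, and Proposition \ref{p:defect} applies.

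Finally, for $k\in J$, the kernel of the evaluation of the single factor $H^0(\cO(\ell I_\beta))$ of $U_{P_k}$ is a subbundle of $F_i$, and it is a sum of copies of $A\otimes\cO(-I_\beta)$. It maps onto $\gr_i$ by evaluating $A$. Tensoring these subbundles gives a map from a sum of copies of $A^{\otimes|J|}\otimes B$ to $F_\tau\otimes\cL$. Its composite with the projection to $\gr_\tau\otimes\cL$ is a sum of copies of $B\to\overline{B}$ followed by \eqref{e:eval}. It is therefore surjective on $H^1$. Since $B\subseteq B(\beta,J)$, this gives the required lifts.

\subsection{Classes of order at least $s-1$ span}
Fix $\beta$ and $J$ with $\ell+2\le|J|\le s-2$. Note that this forces $\ell\ge2$. The bundles $\tM_{P_k}$ do not depend on the ordering of $\Pi$, so we may now choose an ordering with $\beta_1=\beta$. Then $F_1$ is a sum of copies of $\cO(-I_\beta)$.

Consider a graded piece of $B(\beta,J)$ in which $h$ factors have type greater than $1$, where $2\le h\le\ell$. As before, it has the form $G(eZ+D)$, and the coefficients of $I_\gamma$, $\gamma\ne\beta$, are nonnegative. Each of the $h$ factors contributes at least $\ell-1$ to the coefficient of $I_\beta$. That coefficient is therefore at least
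\[
\ell-(s-h)+(\ell-1)h=\ell(h+1)-s\ge3\ell-(2\ell+2)\ge0.
\]
So all these pieces are acyclic.

Let $B_0\subseteq B(\beta,J)$ be the subbundle in which every factor $\tM_{P_k}$ is replaced by $F_1$. For $k\notin J$, let $B_k$ be the one in which every factor except the $k$-th is so replaced. We have shown that $B(\beta,J)/\sum_kB_k$ is acyclic. The kernel of $\bigoplus_kB_k\to\sum_kB_k$ is a sum of copies of $B_0$, and $H^2(B_0)=0$ by Proposition \ref{p:defect}. Hence $\bigoplus_kH^1(B_k)\to H^1(B(\beta,J))$ is surjective. As $B_k$ is a sum of copies of $\tM_{P_k}\otimes\cL(-(s-1)I_\beta)$, our classes are sums of classes of order $s-1$.

\subsection{The last factor}
We need one more fact about polytopes, proved in \S\ref{ss:segment}.

\begin{lemma}\label{l:segment}
Let $P$ and $Q$ be admissible, let $\beta\in\Pi$, and let $\ell\le j\le2\ell+1$. If $x\in Y$ and $x+jI_\beta\subseteq P+Q$, then $x+jI_\beta\subseteq\lambda+Q$ for some $\beta$-string $\lambda$ of $P$.
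\end{lemma}

Put $P=P_k$, $Q=P_{s+1}$ and $j=s-1$. By the first step we may assume $s\ge\ell+2$, so $j$ is in the range of the lemma. Write $\cL'=\cL(-jI_\beta)$. We must show that $H^1(\tM_P\otimes\cL')$ is spanned by the images of $H^1(\cL'(-I_\beta))$ under homomorphisms $\cO(-I_\beta)\to\tM_P$.

For the trivial summands of $\tM_P$, this follows from \eqref{e:line} and $H^2(\cL'(-2I_\beta))=0$. For the summand $M_P$, factor the evaluation map through $\bigoplus_\lambda\cO(\lambda)$, the sum being over the $\beta$-strings of $P$. This gives an exact sequence
\[
0\to\bigoplus_\lambda M_\lambda\to M_P\to M'\to0,\qquad M':=\ker\Bigl(\bigoplus_\lambda\cO(\lambda)\to\cO(P)\Bigr).
\]
Each $M_\lambda$ is a sum of copies of $\cO(-I_\beta)$. So it suffices to prove $H^1(M'\otimes\cL')=0$.

By \eqref{e:onto}, every string $\lambda$ has length at least $\ell$. Since $2\ell-j\ge-1$, Proposition \ref{p:defect} gives $H^1(\cO(\lambda)\otimes\cL')=0$. Thus $H^1(M'\otimes\cL')$ is the cokernel of
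\[
\bigoplus_\lambda H^0(\cO(\lambda+Q-jI_\beta))\to H^0(\cO(P+Q-jI_\beta)).
\]
The target has as a basis the $\chi^x$ with $x+jI_\beta\subseteq P+Q$, and similarly for the source. By Lemma \ref{l:segment}, the map is surjective. This proves Proposition \ref{p:span}.\qed

\section{Proof of lemmas}\label{s:lemmas}

\subsection{Proof of Lemma \ref{l:round}}\label{ss:round}
Every edge of $Q$ is parallel to an element of $\Pi$. So, for each face $F$ of $Q$, the set $\Pi_F$ of elements of $\Pi$ parallel to $F$ spans the linear space parallel to $F$.

(i) Let $x\in Q+Z$, and let $F$ be a minimal face of $Q$ meeting $x-Z$. Through any point of $F\cap(x-Z)$ there passes a translate $B\subseteq x-Z$ of $-\sum_{\gamma\in\Pi_F}I_\gamma$. The convex set $B$ lies in the affine span of $F$ and meets $F$. By minimality it misses the boundary of $F$. Hence $B\subseteq F$. Now $B$ contains a translate of a parallelepiped of dimension $\dim F$ spanned by lattice vectors, and the affine span of $F$ contains a lattice point. So $B$ contains a lattice point $v$, and $x\in v+Z$.

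(ii) Repeat the argument with $Z_\beta$ and $\Pi_F\setminus\{\beta\}$. Again $B\subseteq F$, and we are done if $\dim B=\dim F$. Otherwise $\beta\in\Pi_F$, and the other elements of $\Pi_F$ span a hyperplane $H$ in the space parallel to $F$. Let $F_0$ and $F_1$ be the bottom and top faces of $F$ for a linear function which vanishes on $H$ and is positive on $\beta$.

A vertex of $F$ outside $F_0$ has a descending edge, necessarily parallel to $\beta$. The other end of this edge is a vertex, so it has no descending edge parallel to $\beta$, and thus it lies in $F_0$. Hence $F\subseteq F_0+\R_{\ge0}\beta$. Likewise $F\subseteq F_1-\R_{\ge0}\beta$. It follows that $F=F_0+cI_\beta$ for a positive integer $c$. So $B\subseteq F_0+u\beta$ for some $u\in[0,c]$. As in (i), $B-u\beta$ contains a lattice point $v\in F_0$. Then $v+u\beta$ lies both in $x-Z_\beta$ and in the string through $v$.\qed

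\subsection{Proof of Lemma \ref{l:half}}\label{ss:half}
We describe invariant $\mathbb{Q}$-divisors by functions $h$ on the primitive ray generators $\omega$, the sections being the $\chi^x$ with $\langle x,\omega\rangle\le h(\omega)$ for all $\omega$. A nef polytope $Q$ corresponds to its support function $h_Q$.

Take any chamber, with simple roots $\alpha_j$, simple reflections $s_j$ and fundamental coweights $\omega_j$. The relation across its $i$-th wall is
\[
\omega_i+s_i\omega_i=\sum_{j\ne i}b_j\omega_j,\qquad b_j=-\langle\alpha_j,\alpha_i^\vee\rangle\ge0,
\]
and the degree of $h$ on this wall is $h(\omega_i)+h(s_i\omega_i)-\sum_{j\ne i}b_jh(\omega_j)$. From the list of Dynkin diagrams,
\begin{equation}\label{e:three}
\textstyle\sum_{j\ne i}b_j\le3.
\end{equation}

Put $\mu(\omega)=\langle\beta,\omega\rangle$, and let $o(\omega)\in\{0,1\}$ be its residue modulo $2$. Consider the integer-valued function
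\[
g:=h_{Z_\beta}-\lfloor|\mu|/2\rfloor=h_{Z_\beta}-|\mu|/2+o/2.
\]
The function $|\mu|/2$ differs from $h_{I_\beta}=\max(0,\mu)$ by a linear function. On a wall not contained in $\beta^\perp$, the degree of $g$ is therefore $1+\frac12\deg o$, which is at least $-\frac12$ by \eqref{e:three}. Being an integer, it is nonnegative. On a wall in $\beta^\perp$ we have $\alpha_i=\pm\beta$, so $\deg o=2$ and $\deg g=0-1+1=0$. Thus $g$ is nef. Since $V$ is smooth, $g$ is the support function of a nef lattice polytope $Z'_\beta$.

Checking the two signs of $\mu$ separately, we find
\[
h_Q+h_{Z_\beta}-h_{I_\beta}=\lfloor h_Q+g-\mu/2\rfloor .
\]
The right side is the round-down of a nef $\mathbb{Q}$-divisor, so its line bundle is acyclic. Comparing the sections of the two sides gives \eqref{e:half}.\qed

\subsection{Proof of Lemma \ref{l:segment}}\label{ss:segment}
Suppose first that $j\le2\ell+e$. Write $P=P^-+\ell I_\beta$ and $Q=Q^-+(j-\ell)I_\beta$, with $P^-$ and $Q^-$ nef. Cancelling the summand $jI_\beta$ gives $x\in P^-+Q^-$. Since $Z_\beta$ is a summand of $Q^-$, Lemma \ref{l:round}.(ii) gives $x\in\lambda^-+Q^-$ for a $\beta$-string $\lambda^-$ of $P^-$. We take for $\lambda$ the string of $P$ containing $\lambda^-+\ell I_\beta$.

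The remaining case is $e=0$ and $j=2\ell+1$. Write $P=P^\flat+Z_\beta+\ell I_\beta$ and $Q=Q^\flat+Z_\beta+\ell I_\beta$, with $P^\flat$ and $Q^\flat$ nef. Then $x+I_\beta\subseteq P^\flat+Q^\flat+2Z_\beta$. By \eqref{e:half},
\[
x+\beta/2\in P^\flat+Q^\flat+Z_\beta+Z'_\beta .
\]
Applying Lemma \ref{l:round}.(ii) twice, we can replace $P^\flat$ and $Q^\flat$ here by $\beta$-strings $\lambda_1$ and $\lambda_2$ of these polytopes. Using \eqref{e:half} in the other direction and adding $2I_\beta$, we obtain
\[
x+3I_\beta\subseteq\lambda_1+\lambda_2+2Z.
\]
The points of $2Z$ used in this inclusion lie on one lattice line parallel to $\beta$. This line meets $2Z$ in a segment of length at least two, so it contains a $\beta$-string $\kappa$ of $2Z$. Since $x+3I_\beta$, $\lambda_1$ and $\lambda_2$ have lattice endpoints, $x+3I_\beta\subseteq\lambda_1+\lambda_2+\kappa$.

By Lemma \ref{l:round}.(i), one endpoint of $\kappa$ is a sum $y+z$ with $y,z\in\Lambda(Z)$. The reflection $y\mapsto y^*=y-\langle y-\rho,\beta^\vee\rangle\beta$ preserves $\Lambda(Z)$. The analogous reflection centered at $2\rho$ preserves $\Lambda(2Z)$ and reverses $\kappa$. So the other endpoint of $\kappa$ is $y^*+z^*$, and $\kappa\subseteq[y,y^*]+Z$. Adding $(2\ell-2)I_\beta$, we conclude that
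\[
x+jI_\beta\subseteq\bigl(\lambda_1+[y,y^*]+(\ell-1)I_\beta\bigr)+\bigl(\lambda_2+Z+(\ell-1)I_\beta\bigr).
\]
The first summand lies in a $\beta$-string of $P$, and the second lies in $Q$.\qed

\section{Sharpness}\label{s:sharp}

We use two known facts. If $F$ is a face of $P$, then $K_{p,q}(F)$ is a direct summand of $K_{p,q}(P)$, since the two Koszul complexes agree in the weights lying over $F$. A lattice polygon with an interior lattice point and $b$ boundary lattice points satisfies $N_r$ if and only if $r\le b-3$; this is due to Gallego--Purnaprajna, Hering and Schenck (see \cite[\S1]{CCDL}).

\begin{prop}
Let $\Phi$ be irreducible of rank at least three. Then $Z$ satisfies $N_3$ but not $N_4$, and $2Z$ satisfies $N_5$ but not $N_6$. For every $\ell\ge2$, the polytope $\ell Z$ fails $N_{4\ell-2}$.
\end{prop}

\begin{proof}
The positive statements are cases of Theorem \ref{main2}. The Dynkin diagram contains a subdiagram of type $A_2$. So $Z$ has a hexagonal face with one interior and six boundary lattice points. The diagram also contains two nonadjacent vertices. So $\ell Z$ has a face isomorphic to $[0,\ell]^2$, which has $4\ell$ boundary lattice points, and an interior one when $\ell\ge2$.
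\end{proof}

Up to translation, $\ell Z$ is the weight polytope of $\ell\rho$. So these examples are special in the sense of \cite{GS}.

\begin{rem}
The order of growth in Theorem \ref{main} is correct in both $\ell$ and $q$. For fixed $\Phi$ and $2\le q\le n$, Ein and Lazarsfeld \cite{EL} show that $K_{p,q}(\ell Z)\ne0$ for some $p=O(\ell^{q-1})$ as $\ell\to\infty$. For $\ell=1$, suppose that the Dynkin diagram has $q+1$ pairwise nonadjacent vertices. Then $Z$ has a unit cube of dimension $q+1$ as a face, and \cite{ORS} gives $K_{p,q}(Z)\ne0$ for $p+q=2^{q+1}-2$. Theorem \ref{main} gives vanishing for $p+q\le2^q-2$. In particular, the logarithm in Corollary \ref{toricmain}.(ii) cannot be removed.
\end{rem}

\begin{rem}
The shift by $e$ cannot be dropped from Theorem \ref{mains}.(ii). The parallelogram spanned by $(1,1)$ and $(1,-1)$ in $\mathbb{Z}^2$ has edges of length one, one interior lattice point and four boundary lattice points. It therefore fails $N_2$.
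\end{rem}

\begin{thebibliography}{CCDL}

\bibitem[BCR]{BCR} W.~Bruns, A.~Conca and T.~R\"omer, \emph{Koszul cycles}, in: Combinatorial aspects of commutative algebra and algebraic geometry, Abel Symp. 6, Springer, 2011.

\bibitem[CCDL]{CCDL} W.~Castryck, F.~Cools, J.~Demeyer and A.~Lemmens, \emph{Computing graded Betti tables of toric surfaces}, Trans. Amer. Math. Soc. \textbf{372} (2019).

\bibitem[CLS]{CLS} D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem[EL]{EL} L.~Ein and R.~Lazarsfeld, \emph{Asymptotic syzygies of algebraic varieties}, Invent. Math. \textbf{190} (2012).

\bibitem[FLTZ]{FLTZ} B.~Fang, C.-C.~M.~Liu, D.~Treumann and E.~Zaslow, \emph{A categorification of Morelli's theorem}, Invent. Math. \textbf{186} (2011).

\bibitem[GS]{GS} Q.~R.~Gashi and T.~Schedler, \emph{Normality and quadraticity for special ample line bundles on toric varieties arising from root systems}, arXiv:1102.4083.

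\bibitem[Gu]{Gu} J.~Gubeladze, \emph{Convex normality of rational polytopes with long edges}, Adv. Math. \textbf{230} (2012).

\bibitem[HSS]{HSS} M.~Hering, H.~Schenck and G.~G.~Smith, \emph{Syzygies, multigraded regularity and toric varieties}, Compos. Math. \textbf{142} (2006).

\bibitem[ORS]{ORS} L.~Oeding, C.~Raicu and S.~V~Sam, \emph{On the (non-)vanishing of syzygies of Segre embeddings}, Algebr. Geom. \textbf{6} (2019).

\bibitem[Pa]{Pa} J.~Park, \emph{Asymptotic vanishing of syzygies of algebraic varieties}, Comm. Amer. Math. Soc. \textbf{2} (2022).

\bibitem[Ra]{Ra} C.~Raicu, \emph{Representation stability for syzygies of line bundles on Segre--Veronese varieties}, J. Eur. Math. Soc. \textbf{18} (2016).

\bibitem[Ru]{Ru} E.~Rubei, \emph{On syzygies of Segre embeddings}, Proc. Amer. Math. Soc. \textbf{130} (2002).

\bibitem[We]{We} J.~Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge Tracts in Math. 149, Cambridge Univ. Press, 2003.

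\end{thebibliography}
\end{document}
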